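# Legendrian and transverse cables without uniform thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Etnyre and Min classified the Legendrian and transverse representatives of sufficiently positive cables of a knot in terms of those of the knot. We extend their classification to all cabling slopes below $5-12g$, for every nontrivial knot of genus $g$. No thickness or simplicity hypothesis is needed. We also prove that transverse cabling is injective at every slope. The main tool is an existence and uniqueness theorem for thickenings of contact solid tori.

## 1. Introduction

All knots are oriented and lie in the standard contact sphere $(S^3,\xi)$. Throughout, $K$ is a nontrivial knot type of Seifert genus $g$, and $K_{p,q}$ is its cable of slope $q/p$, where $p\ge2$ and $\gcd(p,q)=1$. We write $\mathcal L(K)$ and $\mathcal T(K)$ for the sets of Legendrian and transverse isotopy classes, $\overline{tb}(K)$ for the maximal Thurston–Bennequin number, and $\omega(K)$ for the contact width. A standard neighborhood of a Legendrian knot $L$ is denoted $N(L)$, and $S_\pm$ are the stabilizations. Equality of Legendrian knots means Legendrian isotopy. Put
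$$\beta=5-12g .$$

### Previous results

The main theorem of Chakraborty–Etnyre–Min [CEM, Theorem 1.7] concerns slopes $q/p>\lceil\omega(K)\rceil$. It says that $\mathcal L(K_{p,q})$ is then a disjoint union of $p\times p$ "diamonds", one for each element of $\mathcal L(K)$.

The known classifications at smaller slopes need additional information about $K$.

* Etnyre–Honda [EH2] treat knots that are Legendrian simple and uniformly thick. Tosun [T] treats Legendrian simple knots under hypotheses on their solid tori. Etnyre–LaFountain–Tosun [ELaT] treat positive torus knots.
* The negative cabling theorem of [CEM] assumes that $K$ is $q/p$-minimally thickenable. Its answer is in terms of the contact solid tori of type $K$, rather than $\mathcal L(K)$.
* Chatterjee–Etnyre–Min–Rodewald [CEMR, §1.3] treat uniformly thick knots. Even for these, they leave undecided whether distinct Legendrian knots have distinct standard cables when their stabilizations and Legendrian surgeries agree.

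For arbitrary $K$, Lidman–Sivek [LS] proved that $\overline{tb}(K_{p,q})\le pq$ when $q\ne-1$. Etnyre–Li–Tosun [ELiT] proved that solid tori with two dividing curves are universally tight unless their slope lies in $(-1/2,0)$.

### New results

Let $L\in\mathcal L(K)$ and $\Lambda\in\mathcal L(K_{p,q})$. The *coordinates of $\Lambda$ relative to $L$* are the integers $i,j$ defined by
$$tb(\Lambda)=pq-q+p\,tb(L)-i-j,\qquad rot(\Lambda)=p\,rot(L)+i-j. \tag{1}$$
We use the known classification of cables inside a standard neighborhood (Ding–Geiges [DG]; see also the cable patterns in [EV]).

**Local model.** *Legendrian $(p,q)$-cables of the core of $N(L)$ are determined up to Legendrian isotopy in $N(L)$ by their coordinates. If $tb(L)\le\lceil q/p\rceil$, the coordinates that occur are exactly those with $i,j\ge0$ and $\max(i,j)\ge p\,tb(L)-q$.*

Write $[L,i,j]$ for the cable in $N(L)$ with coordinates $(i,j)$. If $tb(L)<q/p$, then $[L,0,0]$ is a ruling curve of $\partial N(L)$. The local model gives
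$$\begin{aligned}S_+[L,i,j]&=[L,i+1,j], & [S_+L,i,j]&=[L,i+p,j],\\ S_-[L,i,j]&=[L,i,j+1], & [S_-L,i,j]&=[L,i,j+p].\end{aligned}\tag{2}$$
Call a triple $(L,i,j)$ with $L\in\mathcal L(K)$ *admissible* if
$$0\le i,j<p\quad\text{and}\quad \max(i,j)\ge p\,tb(L)-q .$$

**Theorem A.** *If $q/p<5-12g$ or $q/p>\overline{tb}(K)+1$, then $(L,i,j)\mapsto[L,i,j]$ is a bijection from the admissible triples to $\mathcal L(K_{p,q})$. The classical invariants and stabilizations are given by (1) and (2).*

Thus $L$ contributes a full diamond if $tb(L)<q/p$, a diamond with its top corner removed if $tb(L)=\lceil q/p\rceil$, and nothing otherwise. The range $q/p>\overline{tb}(K)+1$ is due to [CEM]. The range $q/p<5-12g$ is the new one, and our proof covers both.

**Corollary B.** *Let $q/p<5-12g$.*

1. *$K_{p,q}$ is Legendrian simple if and only if the representatives of $K$ with $tb\le\lceil q/p\rceil$ are determined by $tb$ and $rot$.*
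2. *There is a bijection $\mathcal T(K)\times\{0,\dots,p-1\}\to\mathcal T(K_{p,q})$ under which $(T,i)$ has self-linking number $pq-q+p\,sl(T)-2i$. In particular, $K_{p,q}$ is transversely simple if and only if $K$ is.*

Part 2 removes the uniform thickness hypothesis from [CEM, Theorem 1.3] and makes its slope bound explicit.

If $\overline{tb}(K)\le4-12g$, Theorem A covers every cable of $K$. For example, this holds for the connected sum of any given knot with a twist knot having sufficiently many positive twists [EH3, ENV].

One direction of the transverse statement holds at all slopes. For $T\in\mathcal T(K)$, choose a Legendrian approximation $L$ with $tb(L)<q/p$. Let $T_{p,q}$ be the positive transverse push-off of $[L,0,0]$. By (2), it depends only on $T$.

**Theorem C.** *For every slope $q/p$, the map $T\mapsto T_{p,q}$ is injective. Hence every cable of a transversely non-simple knot is transversely non-simple.*

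Theorem A rests on the following substitute for uniform thickness.

**Theorem D.** *Let $V$ be a solid torus of type $K$ whose convex boundary has any number of dividing curves, of non-integer slope $s<5-12g$. Then $V\subset N(L)$ for some $L\in\mathcal L(K)$ with $tb(L)=\lceil s\rceil$. The knot $L$ is unique up to Legendrian isotopy.*

We do not classify cables in the remaining interval of slopes, which has length at most $14g-5$, and we do not claim that the constant $12$ is optimal. An exceptional interval of length linear in $g$ is unavoidable. Positive torus knots are Legendrian simple, but their cables of slope $(2g-1)/n$, with $n\ge2$ coprime to $2g-1$, are not [ELaT].

The annulus and isotopy discretization arguments below follow [EH2, CEM]. Organizing dividing arcs into parallel families is familiar from Colin–Giroux–Honda [CGH]. The main new point is Proposition 3.1: a large parallel family on a Seifert surface produces an unknot violating the Bennequin inequality.

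## 2. Preliminaries

A *solid torus* $V$ always has type $K$ and convex boundary. Nested solid tori are always concentric. An inclusion can be made strict by flowing along a contact vector field transverse to the boundary.

We write classes on $\partial V$ as $(x,y)=x\lambda+y\mu$, with slope $y/x$, where $\lambda$ is the Seifert longitude. We use the following notation:

* $s$ is the dividing slope, and $t=\lfloor s\rfloor$;
* $v$ is the primitive class of slope $s$ with positive first entry;
* $2k$ is the number of dividing curves;
* $2d$ is their minimal intersection number with a meridian.

A *core* of $V$ is a Legendrian knot smoothly isotopic in $V$ to its oriented central curve. It is *maximal* if it has $tb=t$. "A stabilization" means the result of zero or more stabilizations.

We use these standard facts [H1, EH1, EH2].

**(F1) Slopes.** If $V\subset V_1$, then $s(V)\le s(V_1)$. Each rational $r\in(s(V),s(V_1)]$ is the slope of an intermediate solid torus with two dividing curves. Each rational $r\le s(V)$ is the slope of a solid torus in $V$ with two dividing curves.

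A solid torus with $k=1$ and integer slope is a standard Legendrian neighborhood. Basic slices between consecutive integer slopes correspond to stabilizations. Hence maximal cores exist, and every core is a stabilization of a maximal core.

**(F2) Cores when $k=1$.** In this case the classification of tight solid tori shows that any two maximal cores are related by a contactomorphism of $V$ fixing its boundary. They are therefore Legendrian isotopic in $S^3$ [El].

**(F3) Bypasses.** A bypass attachment either preserves the slope, or moves it along a Farey edge. In the latter case $k=1$ before and after the attachment.

Suppose the bypass is attached along a ruling curve of slope $r$. If $k\ge2$, then $k$ decreases by one. If $k=1$ and the bypass is outside $V$, the new slope is the last Farey neighbor of $s$ on the arc running upward from $s$ to $r$. This arc passes through $\infty$ if $r<s$.

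If rulings meet the dividing set at least four times, a boundary-parallel dividing arc on a convex surface bounded by a ruling curve gives a bypass arbitrarily near that surface.

We write $V_B$ for the solid torus obtained from $V$ by attaching a bypass $B$. If $B,B'$ are disjoint bypasses on the same side, $V_{BB'}$ is the result of attaching both.

**(F4) Classical invariants.** Every essential Legendrian curve on $\partial V$ is a stabilization of a ruling curve or Legendrian divide. When $\partial V$ is in standard form, the ruling direction trivializes $\xi|_{\partial V}$. Comparing it with a global trivialization of $\xi$ gives a homomorphism $\rho_V:H_1(\partial V)\to\mathbb Z$, independent of the ruling slope. A ruling curve or Legendrian divide in the class $c=(x,y)$ has
$$tb=xy-k|\det(v,c)|,\qquad rot=\rho_V(c).$$
We have $\rho_{N(L)}(x,y)=x\,rot(L)$. Across a basic slice with dividing classes $v,v'$, the map $\rho$ changes by $\pm\det(v'-v,\cdot)$, according to the sign of the slice.

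If $V'\subset V$ have the same slope, then $\rho_V(v)=\rho_{V'}(v)$. Indeed, a convex annulus between Legendrian divides has only essential closed dividing curves. We put
$$e(V)=\rho_V(\mu).$$

**(F5) Farey paths.** Suppose $k=1$ and $s\notin\mathbb Z$, and let $L$ be a maximal core. Then $V\setminus N(L)$ is a union of basic slices along the shortest increasing Farey path $v_0=(1,t),v_1,\dots,v_h=v$. The first entries of the $v_r$ increase, and
$$v_{r+1}=c_rv_r-v_{r-1},\qquad c_r\ge2 .$$
The two slices adjacent to $v_r$ form a continued fraction block exactly when $c_r=2$.

**Lemma 2.1.** *Let $\Lambda\subset\partial V$ be a Legendrian curve of finite slope $r\ne s$, and let $V'\subset V$ have two dividing curves. Suppose that either*

*(a) $V'$ has slope $s$, or*

*(b) $V'$ has slope $t$ and $r\notin[t,t+1)$.*

*Then $\Lambda$ is a stabilization of a ruling curve $c$ of slope $r$ on $\partial V'$.*

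*Proof.* Take a convex annulus from $\Lambda$ to $c$. A dividing arc with both ends on $c$ would give a bypass for $V'$. By (F3), the resulting slope would differ from $s$ in case (a), and would lie outside $[t,t+1)$ in case (b). Both contradict (F1).

So all arcs starting on $c$ cross the annulus. Destabilize $\Lambda$ along the other arcs. The remaining annulus can be foliated by Legendrian circles, which give an isotopy to $c$. ∎

## 3. Existence of thickenings

**Proposition 3.1.** *Suppose $e(V)\neq0$ and $s<6-12g$. Put $\partial V$ in standard form with rulings of slope $0$. Let $\Sigma$ be any convex genus $g$ Seifert surface in the exterior of $V$ bounded by a ruling curve. Then $\Sigma$ has a boundary-parallel dividing arc.*

*Proof.* Write $s=-n/d$, so that $n>2d(6g-3)$. Identify $\partial V$ with $\mathbb R^2/\mathbb Z^2$ so that the rulings are horizontal. Take the dividing curves and Legendrian divides to be equally spaced straight lines of direction $(d,-n)$.

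Give $\Sigma$ a standard collar. It has $n$ dividing arcs. Their endpoints are the intersections of $\partial\Sigma$ with the Legendrian divides, and are spaced $1/(2n)$ apart.

Suppose no arc is boundary-parallel. Disjoint essential arcs on $\Sigma$ fall into at most $6g-3$ isotopy classes. So there are $2d+1$ consecutive parallel dividing arcs $\gamma_0,\dots,\gamma_{2d}$. By tightness, the rectangle between $\gamma_0$ and $\gamma_{2d}$ contains no closed dividing curve. It meets $\partial\Sigma$ in two disjoint segments $A_1,A_2$, each of length $d/n$.

*Step 1: two meridians.* Orient $A_1,A_2$ as $\partial\Sigma$. From the terminal point of $A_\nu$, follow the Legendrian divide through the displacement $(-d/n,1)$. This returns to the initial point of $A_\nu$. We obtain an embedded, piecewise smooth Legendrian curve $\mu_\nu$ in the class $\mu$. The curves $\mu_1,\mu_2$ are disjoint, since they lie in the disjoint annuli $A_\nu\times S^1$.

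Relative to the ruling direction, the tangent of $\mu_\nu$ turns through opposite angles at its two corners. Hence
$$rot(\mu_1)=rot(\mu_2)=e(V).$$
At these corners $\xi$ is tangent to $\partial V$. Round them through Legendrian curves, perturbing $\partial V$ slightly near the corners.

*Step 2: an unknot.* By Giroux flexibility, put the rectangle between $\gamma_0$ and $\gamma_{2d}$ in standard form. It is then ruled by Legendrian arcs parallel to $A_1,A_2$, with one arc of singular points between each two consecutive dividing arcs.

Let $\sigma,\sigma'$ be the first and last singular arcs, and let $R$ be the rectangle between them. They are separated by $2d-1$ dividing arcs, so they have opposite signs. Put $a_\nu=R\cap A_\nu$. This segment avoids the rounded corners. Its endpoints are the first and last of the $2d$ points where $A_\nu$ crosses the dividing set of $\partial V$.

Choose disjoint meridian disks $D_\nu\subset V$ bounded by $\mu_\nu$, transverse to $\partial V$ and extending $R$ smoothly along $a_\nu$. Then $D=D_1\cup R\cup D_2$ is an embedded disk. Its boundary is the Legendrian unknot
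$$U=(\mu_1\setminus a_1)\cup\sigma\cup(\mu_2\setminus a_2)\cup\sigma' .$$
At the four corners of $U$ the disk is tangent to $\xi$, and we round these corners too. Since $\Sigma$ is oriented, both $a_\nu$ are oriented as $\partial R$. We may therefore orient $U$ as the cycle $\mu_1+\mu_2-\partial R$.

*Step 3: its invariants.* Along $\sigma$ and $\sigma'$, the contact planes do not twist relative to $D$. Each arc $\mu_\nu\setminus a_\nu$ runs between two consecutive crossings of $\mu_\nu$ with the dividing set of $\partial V$. It therefore contributes twisting $-1/2$. Thus $tb(U)=-1$.

To compute $rot(U)$, use a global trivialization of $\xi$ that agrees with the ruling direction on the contractible set $R$. The tangent of $\mu_\nu$ does not turn along $a_\nu$, so $\mu_\nu\setminus a_\nu$ contributes $rot(\mu_\nu)$.

Along each of $\sigma,\sigma'$, including its two corners, $U$ makes a half turn. These half turns have the same sense in the oriented surface $R$. Since $\sigma$ and $\sigma'$ have opposite signs, the half turns have opposite senses in $\xi$ and cancel. Thus $rot(U)=2e(V)$.

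The Bennequin inequality $tb(U)+|rot(U)|\le-1$ now gives $e(V)=0$, a contradiction. ∎

The next lemma can also be deduced from the universal tightness theorem of [ELiT].

**Lemma 3.2.** *If $s<-1$ is not an integer, then $e(V)\ne0$.*

*Proof.* Choose $V'\subset V$ of slope $s$ with two dividing curves. Let $1=x_0<\dots<x_h$ be the first entries of the path in (F5). By (F4),
$$e(V')=\sum_{r=1}^h\epsilon_r(x_r-x_{r-1}),$$
where the $\epsilon_r$ are the signs of the slices. The homomorphism $\rho_V-\rho_{V'}$ vanishes on $v$, so it is an integer multiple of $\det(v,\cdot)$. Hence $e(V)\equiv e(V')\pmod{x_h}$. Since $|e(V')|<x_h$, it suffices to show $e(V')\neq0$.

This is clear if all the signs agree. Otherwise let $r$ be the last index with $\epsilon_r\ne\epsilon_{r+1}$, and write $v_r=(x,y)$.

If $c_r=2$, these two slices form a balanced continued fraction block. Such a block contains a Legendrian $(x,y)$-cable with $tb=xy+1$ [CEM, §1.3]. But $y\neq-1$, so $\overline{tb}(K_{x,y})\le xy$ by [LS, Corollary 1.17]. Therefore $c_r\ge3$, and
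$$x_{r+1}-x_r\ge 2x_r-x_{r-1}>x_r-1 .$$
So term $r+1$ of the sum exceeds the first $r$ terms together in absolute value. All later terms have the same sign as term $r+1$, and the sum is nonzero. ∎

**Corollary 3.3.** *Suppose $s<6-12g$, and either $s\notin\mathbb Z$ or $k=2$. Then $V$ lies in a standard neighborhood of slope $\lceil s\rceil$.*

*Proof.* If $s\in\mathbb Z$ and $k=2$, a meridional ruling curve is an unknot with $tb=-2$. Its rotation number $e(V)$ is odd. Proposition 3.1 gives an outer bypass that reduces $k$ to $1$.

If $s\notin\mathbb Z$, Lemma 3.2 and Proposition 3.1 give an outer bypass along a ruling of slope $0$. It either lowers $k$, or, when $k=1$, replaces $s$ by its largest Farey neighbor. That neighbor lies in $(s,\lceil s\rceil]$ and has smaller denominator. Repeating this reaches slope $\lceil s\rceil$ with $k=1$. ∎

## 4. Uniqueness of cores and thickenings

Tori with many dividing curves need care. Two Legendrian knots can cobound an annulus, with zero contact twisting along its boundary, without being isotopic [DS].

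**Lemma 4.1.** *Suppose $s=t$ is an integer, and put $k_\pm=(k-1\pm e(V))/2$. Then $k_\pm\ge0$, and $S_+^{k_+}S_-^{k_-}L$ is the same for all maximal cores $L$ of $V$. If $q/p>t$, every Legendrian $(p,q)$-curve on $\partial V$ has coordinates*
$$i\ge(q-pt)k_+,\qquad j\ge(q-pt)k_-$$
*relative to $L$.*

*Proof.* By (F4), $\rho_V(v)=rot(L)$. A ruling curve $\ell$ of class $v+\mu$ on $\partial V$ thus has $tb=t+1-k$ and $rot=rot(L)+e(V)$. The ruling curve of this class on $\partial N(L)$ has $tb=t$, so it is isotopic to $L$ by (F2). Lemma 2.1(a) gives $\ell=S_+^{k_+}S_-^{k_-}L$, and $\ell$ does not depend on $L$.

Finally, $(p,q)=pv+(q-pt)\mu$. By (F4), the ruling curve of this class on $\partial V$ has coordinates $((q-pt)k_+,(q-pt)k_-)$. Stabilization only increases coordinates. ∎

**Lemma 4.2.** *Put $\partial V$ in standard form, with rulings meeting the dividing set at least four times. Let $F_\tau$, $0\le \tau\le1$, be an isotopy of properly embedded oriented surfaces in $V$ or in its exterior, each bounded by a ruling curve. Suppose every convex surface in this isotopy class has a boundary-parallel dividing arc.*

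*Then any bypasses $B\subset F_0$ and $B'\subset F_1$ are joined by a finite sequence of bypasses along rulings in which consecutive members are disjoint.*

*Proof.* Each $F_\tau$ has a parallel copy, bounded by another ruling curve, that misses $F_{\tau'}$ for all $\tau'$ near $\tau$. By compactness there is a finite sequence of surfaces from $F_0$ to $F_1$ with consecutive members disjoint. Make the intermediate surfaces convex by small perturbations. Choose a bypass sufficiently near each one. ∎

**Proposition 4.3.** *Let $L,L'$ be maximal cores of $V$. Then $S_+S_-L=S_+S_-L'$. Moreover, $L=L'$ if $k=1$, or if $s\notin\mathbb Z$, or if $s\le\beta$.*

*Proof.* Fix $s$. If $s\notin\mathbb Z$, let $\sim$ denote Legendrian isotopy. If $s\in\mathbb Z$, let $\sim$ be the equivalence relation generated by isotopy and by being maximal cores of a common solid torus of slope $s$ with four dividing curves. We prove $L\sim L'$ by induction on $k$.

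The case $k=1$ is (F2). The case $k=2$, $s\in\mathbb Z$ holds by definition. In the remaining cases, give $\partial V$ meridional rulings. For each inner bypass $B$ along a ruling, $V_B$ has slope $s$ and fewer dividing curves. By induction, its maximal cores lie in a single equivalence class.

Disjoint bypasses $B,B'$ give the same class. If $k\ge3$, then $V_{BB'}$ has slope $s$. If $k=2$ and $s\notin\mathbb Z$, its slope is $s$ or a smaller Farey neighbor of $s$, and so is at least $t$. In both cases $V_{BB'}$ contains a maximal core common to $V_B$ and $V_{B'}$.

A convex meridional annulus between $\partial N(L)$ and $\partial V$ has $2$ dividing endpoints on one side and $2d\ge4$ on the other. It therefore gives a bypass $B$ with $L\subset V_B$. This annulus extends to a meridian disk of $V$. The same construction applies to $L'$.

Meridian disks are isotopic, and every convex one has a boundary-parallel dividing arc. Lemma 4.2 now gives $L\sim L'$.

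This proves the proposition when $s\notin\mathbb Z$. Suppose $s\in\mathbb Z$. For a torus with four dividing curves, Lemma 4.1 has $k_++k_-=1$. So its maximal cores agree after applying $S_+S_-$. If $s\le\beta$, the torus lies in a standard neighborhood of slope $s$ by Corollary 3.3. Its maximal cores are then isotopic by (F2). ∎

**Proof of Theorem D.** Existence is Corollary 3.3. For uniqueness, put $m=\lceil s\rceil\le\beta$. By shrinking $V$ we may assume $k=1$.

We prove uniqueness for all tori with $k=1$ and slope in $(m-1,m]$, by induction on the denominator $d$. The case $d=1$ is (F2). Suppose $d\ge2$.

*The torus $V$ determines $rot(L)$.* Let $V\subset N(L)$ with $tb(L)=m$, and let $L_0$ be a maximal core of $V$. Then $N(L)\setminus N(L_0)$ is a basic slice, and $L_0=S_\epsilon L$ for a sign $\epsilon$. All slices in a subdivision of a basic slice have the same sign. So (F4) gives $e(V)=\epsilon(d-1)$. Thus $V$ determines $\epsilon$, and hence also $rot(L)=rot(L_0)-\epsilon$.

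Now give $\partial V$ rulings of slope $0$. For any outer bypass $B$ along a ruling, $V_B$ has two dividing curves and a slope in $(m-1,m]$ of smaller denominator. By existence and the induction hypothesis, it determines a unique knot $L_B$ with $tb(L_B)=m$ and $V_B\subset N(L_B)$.

*Disjoint bypasses give the same knot.* Let $B,B'$ be disjoint and put $W=V_{BB'}$. If $s(W)<m$, enlarge $W$ to slope $m$ by Corollary 3.3. If $s(W)>m$, the second bypass changed the slope, so $W$ has two dividing curves.

In every case we have a solid torus $W\supset V_B\cup V_{B'}$ of slope at least $m$. By Proposition 4.3, all its maximal cores are isotopic. Its cores are therefore determined by their classical invariants.

By (F1), the neighborhoods $N(L_B)$ and $N(L_{B'})$ can be chosen inside $W$. Both contain $V$, so $L_B$ and $L_{B'}$ have the same rotation number. Hence $L_B=L_{B'}$.

*Conclusion.* Suppose $V$ lies in both $N(L)$ and $N(L')$, each of slope $m$. Fix a genus $g$ Seifert surface in the exterior of $V$, bounded by a ruling curve. By uniqueness of collars, we can isotope it to meet $N(L)\setminus V$ in one annulus. Make this annulus convex with ruling curves as boundary.

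The annulus has $2d|s|$ dividing endpoints on $\partial V$, and only $2|m|$ on $\partial N(L)$. It thus gives a bypass $B$ with $V_B\subset N(L)$, so $L_B=L$. In the same way, an isotopic Seifert surface contains a bypass $B'$ with $L_{B'}=L'$.

By Lemma 3.2 and Proposition 3.1, the hypothesis of Lemma 4.2 holds. Therefore $L=L'$. ∎

## 5. The classification

Say that $V$ *carries* $\Lambda\in\mathcal L(K_{p,q})$ if $\partial V$ contains a $(p,q)$-curve Legendrian isotopic to $\Lambda$. If $tb(\Lambda)\le pq$, a cabling torus through $\Lambda$ can be made convex. So some solid torus carries $\Lambda$.

The following is the discretization argument of [EH2, CEM].

**Lemma 5.1.** *Any two solid tori carrying $\Lambda$ are joined by a finite sequence of solid tori carrying $\Lambda$ in which consecutive members are nested or contact isotopic.*

*Proof.* After a contact isotopy, both boundaries $\partial V,\partial V'$ contain $\Lambda$. They are smoothly isotopic by an isotopy fixing $\Lambda$ [CEM, Lemma 2.15]. Modify this isotopy in a thin neighborhood of $\Lambda$ so that all its tori contain the same annulus $A\subset\partial V$ around $\Lambda$. The final torus then lies in an invariant neighborhood of $\partial V'$.

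Apply Colin's isotopy discretization [H2] to the annuli complementary to $A$. This gives a sequence of convex tori containing $\Lambda$ in which consecutive members bound nested solid tori. The last solid torus lies in a slight enlargement of $V'$ that is contact isotopic to $V'$. ∎

**Proof of Theorem A.** Put $m=\lceil q/p\rceil$. In the *lower range* $q/p<\beta$, we have $m\le\beta$. In the *upper range* $q/p>\overline{tb}(K)+1$, every solid torus has $t\le\overline{tb}(K)\le m-2$.

Every $\Lambda\in\mathcal L(K_{p,q})$ has $tb(\Lambda)\le pq$. In the lower range this is [LS, Corollary 1.17]. In the upper range, a representative with $tb=pq$ would be carried by a solid torus of slope $q/p$, and none exists. So every $\Lambda$ is carried by some solid torus.

Rewrite (1) as
$$\begin{aligned}tb(\Lambda)-rot(\Lambda)&=pq-q+p\,(tb(L)-rot(L))-2i,\\ tb(\Lambda)+rot(\Lambda)&=pq-q+p\,(tb(L)+rot(L))-2j.\end{aligned}\tag{3}$$
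Both $tb(L)\pm rot(L)$ are odd. So if $0\le i,j<p$, the classical invariants of $\Lambda$ determine $i$, $j$, $tb(L)$ and $rot(L)$.

*Step 1: surjectivity.* Let $V$ carry $\Lambda$. If $s\in(m-1,m)$, use Theorem D to choose a standard neighborhood $\widehat V\supset V$ of slope $m$. Otherwise put $\widehat V=V$. Let $L_0$ be a maximal core of $\widehat V$, and let $(i,j)$ be the coordinates of $\Lambda$ relative to $L_0$.

We claim that $\Lambda=[L_0,i,j]$ with $i,j\ge0$. If $s\in(m-1,m)$, this is the local model. Otherwise either $s=t$ or $q/p\notin[t,t+1)$. Lemma 2.1 then shows that $\Lambda$ is a stabilization of the ruling curve on $\partial N(L_0)$. By (F4), that curve has coordinates
$$(0,0)\ \text{ if } t<q/p,\qquad (pt-q,\,pt-q)\ \text{ if } t>q/p. \tag{4}$$
This proves the claim.

Let $\bar i,\bar j\in\{0,\dots,p-1\}$ be the residues of $i,j$, and define
$$u(V)=S_+^{\lfloor i/p\rfloor}S_-^{\lfloor j/p\rfloor}L_0 .$$
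We check that $(u(V),\bar i,\bar j)$ is admissible. This is automatic when $tb(u(V))<m$. If $tb(L_0)=t>m$, both exponents are at least $t-m$ by (4), so $tb(u(V))<m$. The only remaining case is $u(V)=L_0$ with $tb(L_0)=m$, where the local model gives admissibility.

By (2), $\Lambda=[u(V),\bar i,\bar j]$. This proves surjectivity. By (3), the classical invariants of $u(V)$ depend only on $\Lambda$.

*Step 2: $u(V)$ does not depend on the choices.* If $s\in(m-1,m)$, this is the uniqueness in Theorem D. For other non-integer slopes it follows from Proposition 4.3.

Suppose $s=t$ is an integer. All maximal cores have rotation number $\rho_V(v)$, so $(i,j)$ does not depend on $L_0$. There are three cases.

* In the lower range with $t\le m$, all maximal cores are isotopic by Proposition 4.3.
* In the lower range with $t>m$, both exponents in $u(V)$ are positive. The knot $S_+S_-L_0$ is independent of $L_0$ by Proposition 4.3.
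* In the upper range, $q-pt>p$. By Lemma 4.1, $u(V)$ is a stabilization of $S_+^{k_+}S_-^{k_-}L_0$, which is independent of $L_0$.

*Step 3: $u(V)$ does not depend on $V$.* It is unchanged by contact isotopy. By Lemma 5.1, it suffices to compare nested tori $V\subset V_1$ carrying $\Lambda$.

We can choose $\widehat V\subset\widehat V_1$. This is clear unless $s(V)\in(m-1,m)$. In that case $\widehat V_1$ has slope at least $m$, and (F1) provides $\widehat V$ inside it.

Then $u(V)$ is represented by a core of $\widehat V_1$, so it is a stabilization of some maximal core $L_1$ of $\widehat V_1$. By Step 2, $u(V_1)$ is also a stabilization of $L_1$. The two knots have the same classical invariants, so they are isotopic. We may now write $u(\Lambda)$ for $u(V)$.

*Step 4: injectivity.* Let $\Lambda=[L,i,j]$ with $(L,i,j)$ admissible. It is carried by a solid torus $V\subset N(L)$, and we can take $\widehat V\subset N(L)$. So $u(\Lambda)$ is a core of $N(L)$. By (3) it has the same classical invariants as $L$, and hence $u(\Lambda)=L$. Thus $\Lambda$ determines $L$, and (1) then determines $i$ and $j$. ∎

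**Proof of Corollary B.** Every $L$ with $tb(L)\le m$ occurs in the admissible triple $(L,p-1,p-1)$, and no other $L$ occurs in any admissible triple. Part 1 now follows from Theorem A and (3).

Transverse isotopy classes correspond to Legendrian classes modulo negative stabilization, with $sl=tb-rot$ [EH1]. By Theorem A and (2), admissible triples $(L,i,j)$ and $(L',i',j')$ give knots with a common negative stabilization exactly when $i=i'$ and $L,L'$ have a common negative stabilization. Every transverse knot has a Legendrian approximation with $tb<q/p$, so every pair $(T,i)$ occurs. The self-linking formula is the first line of (3). Since $sl(T)$ is odd, that formula determines both $sl(T)$ and $i$. This proves part 2. ∎

## 6. Transverse cabling at every slope

In this section $q/p$ is arbitrary.

**Lemma 6.1.** *Suppose $V$ carries $\Lambda$, and let $(i,j)$ be the coordinates of $\Lambda$ relative to a maximal core of $V$. Then $i>-p$.*

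*Proof.* Lemma 2.1 and (4) give $i\geq0$ unless both $s$ and $q/p$ lie in $(t,t+1)$. In that case choose $V'\subset V$ of slope $s$ with two dividing curves. By Proposition 4.3, we may use a maximal core of $V'$.

Let $c$ be the ruling curve or Legendrian divide of class $(p,q)$ on $\partial V'$. By Lemma 2.1(a) and (F4), $\Lambda$ has the classical invariants of a stabilization of $c$. So it suffices to treat $\Lambda=c$.

Take the path $v_0,\dots,v_h$ of (F5), and put $\delta_r=\det(v_r,(p,q))$. Then $0<\delta_0=q-pt<p$, and (F4) gives
$$i+j=|\delta_h|-\delta_0,\qquad |i-j|\le\sum_{r=1}^h|\delta_r-\delta_{r-1}| .$$
The slopes of the $v_r$ increase, so the positive terms of $(\delta_r)$ come first. Also,
$$\delta_{r+1}-2\delta_r+\delta_{r-1}=(c_r-2)\delta_r .$$

If all terms are positive, the sequence is convex. Otherwise consider the step to its first nonpositive term. This step is negative, and the recurrence shows that no earlier or later step is larger. So the sequence is decreasing.

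In either case its total variation is at most $\delta_0+|\delta_h|$. Hence $2i\ge-2\delta_0>-2p$. ∎

**Proof of Theorem C.** Suppose $T_{p,q}=T'_{p,q}$. Choose Legendrian approximations $L,L'$ with the same $tb<q/p$. By (2), after further negative stabilizations we may assume
$$\Lambda=[L,0,0]=[L',0,0].$$

Let $V$ carry $\Lambda$, let $L_0$ be a maximal core, and let $i$ be the first coordinate of $\Lambda$ relative to $L_0$. By (3), $i$ is divisible by $p$. Lemma 6.1 then gives $i\ge0$. Define $\tau(V)$ to be the positive transverse push-off of $S_+^{i/p}L_0$.

We check that $\tau(V)$ does not depend on $L_0$. Negative stabilization preserves the push-off. So Proposition 4.3 settles the cases $i>0$ and $s\notin\mathbb Z$. Suppose $i=0$ and $s=t$. Then $t<q/p$ by (4), and Lemma 4.1 gives $k_+=0$. By the same lemma, $S_-^{k_-}L_0$ is independent of $L_0$, as required.

Now suppose $V\subset V_1$ both carry $\Lambda$. Then $L_0=S_+^xS_-^yL_1$ for some maximal core $L_1$ of $V_1$. The first coordinate of $\Lambda$ relative to $L_1$ is $i+px$. Hence $\tau(V)=\tau(V_1)$.

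By Lemma 5.1, $\tau(V)$ is the same for all solid tori carrying $\Lambda$. Therefore
$$T=\tau(N(L))=\tau(N(L'))=T'.$$
Finally, $sl(T_{p,q})=pq-q+p\,sl(T)$. So distinct transverse knots with equal self-linking numbers have distinct cables with equal self-linking numbers. ∎

## References

Statement numbers refer to the arXiv versions.

[CEM] A. Chakraborty, J. Etnyre, H. Min, *Cabling Legendrian and transverse knots*, arXiv:2012.12148.

[CEMR] R. Chatterjee, J. Etnyre, H. Min, T. Rodewald, *Cable links of uniformly thick knot types*, arXiv:2507.03185.

[CGH] V. Colin, E. Giroux, K. Honda, *Finitude homotopique et isotopique des structures de contact tendues*, Publ. Math. IHÉS 109 (2009).

[DG] F. Ding, H. Geiges, *Legendrian knots and links classified by classical invariants*, Commun. Contemp. Math. 9 (2007).

[DS] I. Dynnikov, V. Shastin, *Distinguishing Legendrian knots with trivial orientation-preserving symmetry group*, arXiv:1810.06460.

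[El] Y. Eliashberg, *Contact 3-manifolds twenty years since J. Martinet's work*, Ann. Inst. Fourier 42 (1992).

[EH1] J. Etnyre, K. Honda, *Knots and contact geometry I*, J. Symplectic Geom. 1 (2001).

[EH2] J. Etnyre, K. Honda, *Cabling and transverse simplicity*, Ann. of Math. 162 (2005).

[EH3] J. Etnyre, K. Honda, *On connected sums and Legendrian knots*, Adv. Math. 179 (2003).

[ELaT] J. Etnyre, D. LaFountain, B. Tosun, *Legendrian and transverse cables of positive torus knots*, Geom. Topol. 16 (2012).

[ELiT] J. Etnyre, Y. Li, B. Tosun, *Knotted solid tori in contact manifolds*, arXiv:2502.15165.

[ENV] J. Etnyre, L. Ng, V. Vértesi, *Legendrian and transverse twist knots*, J. Eur. Math. Soc. 15 (2013).

[EV] J. Etnyre, V. Vértesi, *Legendrian satellites*, Int. Math. Res. Not. (2018), arXiv:1608.05695.

[H1] K. Honda, *On the classification of tight contact structures I*, Geom. Topol. 4 (2000).

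[H2] K. Honda, *Gluing tight contact structures*, Duke Math. J. 115 (2002).

[LS] T. Lidman, S. Sivek, *Contact structures and reducible surgeries*, Compos. Math. 152 (2016), arXiv:1410.0303.

[T] B. Tosun, *On the Legendrian and transverse classification of cablings*, arXiv:1206.4953.
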